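# If a Data-Fusion Formula Exists, the Do-Calculus Finds One

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider computing a causal query from several observational or experimental datasets, each recording only some of the variables. The do-calculus is known to be incomplete for this task. We prove that it is complete for *formulas*: whenever the query is a smooth function of the datasets, the do-calculus derives it. With two datasets, smoothness can be dropped and the do-calculus is complete outright; with three, it cannot. Deciding whether a formula exists takes polynomial time for two datasets and is NP-complete for three. When a formula exists, it can be written as a parenthesization in the non-associative semantics of normalization.

## 1 Introduction

Data fusion combines studies that measured different things. Its answers are formulas in the measured distributions, and its standard tool is Pearl's do-calculus [2]. For one study that records every observable variable, failure of the do-calculus proves that no answer exists [4, 5]. For partially observed studies, the available methods give sufficient conditions, and necessity was left open [9, 10, 11].

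We determine what failure means for such studies: it proves that no smooth formula exists. Two examples on one graph show the distinction involved.

### 1.1 Example—The two registries problem

A treatment acts through two mediators, $X\to U\to V\to Y$. One registry records $(X,V)$ and another records $(V,Y)$. The effect of setting $X=x$ is computed by the following program, where each `do` block normalizes its own result.

```
(do (v) <- (do (x1 v) <- R1
               () <- (observe x1 x)
               return (v))
    (y) <- (do (v1 y) <- R2
               () <- (observe v1 v)
               return (y))
    return (y))
```

Suppose that $P(V\mid x)=\frac12|0\rangle+\frac12|1\rangle$ and $P(V)=\frac34|0\rangle+\frac14|1\rangle$, and that recovery has probability $\frac15$ when $V=0$ and $\frac35$ when $V=1$. We can *(i)* run the program as written, or *(ii)* erase the inner blocks' parentheses and normalize once.

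$$\textit{(i)}\quad \tfrac12\cdot\tfrac15+\tfrac12\cdot\tfrac35=\tfrac25,\qquad\qquad \textit{(ii)}\quad \frac{\frac38\cdot\frac15+\frac18\cdot\frac35}{\frac38+\frac18}=\tfrac3{10}.$$

Only the first number is the causal effect. In that program, the first block accounts for the mechanisms of $U$ and $V$, and the second for the mechanism of $Y$. Each mechanism is used once.

### 1.2 Example—The three registries problem

Now let the registries record $(X,V)$, $(U,V)$ and $(U,Y)$. Write $\alpha,\mu,\beta$ for the stochastic matrices of $U,V,Y$. The data determine $\alpha\mu$, $\mu$ and $\mu\beta$. If a primed model produces the same data, then

$$(\alpha\mu)\beta=(\alpha'\mu)\beta=\alpha'(\mu\beta)=\alpha'(\mu\beta')=\alpha'\mu'\beta'.$$

So the effect is identifiable. The argument moves the parentheses, and it uses $\mu$ inside two different brackets.

*Is there a formula?* Take $\pm1$-valued variables, with $X$ uniform and

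$$\mathbb E[U\mid X]=aX,\qquad \mathbb E[V\mid U]=mU,\qquad \mathbb E[Y\mid V]=bV.$$

The data amount to the correlations $(am,m,mb)$, and the effect amounts to $amb$. Suppose $\Phi(am,m,mb)=amb$ with $\Phi$ differentiable at the origin. Differentiating at $m=0$ makes $ab$ an affine function of $a$ and $b$, which is false.

### 1.3 Keeping the parentheses

Di Lavore, Román and Széles [1] show that normalized composition is not associative, and they express the front-door and back-door formulas through the placement of parentheses. We write formulas as programs in their metalanguage.

Our two examples suggest that a formula should commit to a single division of the mechanisms into blocks, each supplied by one dataset. We call the blocks *tiles*, and the division a *tiling*. Our main construction gives every mechanism a formal weight. The datasets then see only products of tiles, while the query sees the product of all the weights. A Taylor expansion does the rest.

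**Theorem** (Theorem 4.3). *A query is a smooth function of the sources if and only if it has a tiling, if and only if a normalized program computes it, if and only if the do-calculus derives it.*

### 1.4 Related work

*Complete algorithms* exist for one joint distribution [3, 4, 5], for arbitrary experiments in which all observable variables are recorded [6, 7, 8], and for a class of ancestral marginals [10].

*Partial observability* was studied by Lee and Bareinboim [9], and theirs is the closest work. Their sufficient criterion assembles the query from factors of the available distributions by solving an exact cover problem. Tilings are a version of that criterion, and we claim no novelty for its sufficiency. They leave necessity open and suggest that the problem is NP-complete. Tikka, Hyttinen and Karvanen [11] ask for an algorithm that returns a formula from arbitrary inputs, and list the completeness of their do-calculus search as unknown.

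Kivva, Novik and Kiyavash [12] recently showed that the do-calculus is incomplete for general collections of inputs. Section 1.2 illustrates this phenomenon, and we claim no priority for it. Its argument resembles those for bridge functions [14] and path queries [15]. To our knowledge, completeness against all smooth formulas and completeness for two arbitrary sources are new.

*Techniques.* Districts and their calculus are due to Tian and Pearl [3]. Hedges and parity countermodels are due to Shpitser and Pearl [4]. Kivva et al. [7] stressed that countermodels must be strictly positive. Perturbing a model around independence is also the method of Evans [13].

### 1.5 Contributions

We construct a family of positive models in which the sources see exactly the combinations of mechanisms that tiles permit, and no others (Proposition 4.2). It yields three results:

- completeness of the do-calculus for formulas (Theorem 4.3);
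- completeness of the do-calculus for identifiability from two sources (Theorem 5.2);
- a complexity dichotomy between two and three sources (Theorem 5.4).

Graphs may have latent variables, and queries may be conditional. Sources are arbitrary marginals of observational or interventional distributions. We do not treat sources given only as conditional distributions. Nor do we characterize the queries that, as in Section 1.2, are identifiable without a formula.

### 1.6 Synopsis

Section 2 defines sources, programs and districts. Section 3 introduces tiles and turns tilings into programs. Section 4 proves the converse. Section 5 treats two and three sources. The Appendix proves the district lemma.

## 2 Sources and Programs

This section fixes the identification problem (Definition 2.2), shows that programs are smooth (Lemma 2.3), and recalls how to cut a distribution into districts (Lemma 2.5).

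### 2.1 Models and experiments

Let $G$ be a finite directed acyclic graph with a fixed topological order. Some nodes are observable and the others are latent. A bidirected edge is represented by a latent root with two children. Every node counts as its own ancestor.

A *model* gives each node $v$ a finite state space and a strictly positive table $\theta_v(x_v\mid x_{\mathrm{pa}(v)})$.

**Definition 2.1** (Experiment). An *experiment* is a pair $(A,B)$ of disjoint sets of observable nodes. Nodes outside $A\cup B$ are *hidden* in it. Its *active set* $N$ consists of the ancestors of $A$ in $G-B$, and its distribution is

$$P(x_A\mid \mathrm{do}(x_B))=\sum_{x_{N\setminus A}}\ \prod_{v\in N}\theta_v .$$

An *instance* consists of $G$, experiments $(A_1,B_1),\dots,(A_m,B_m)$ called *sources*, and a *query* $P(y\mid\mathrm{do}(x),z)$. Here $X,Y,Z$ are disjoint sets of observable nodes, with $Y\ne\varnothing$. We write $s(\theta)$ for the vector of all entries of the source distributions, and $q(\theta)$ for the vector of entries of the query.

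**Definition 2.2** (Identifiability). The query is *identifiable* if any two models with the same observable state spaces and the same sources have the same query.

It is *smoothly identifiable* if the following holds for all state spaces and every model $\theta$. There is a $C^\infty$ function $\Phi$, defined on a Euclidean neighbourhood of $s(\theta)$, with $q(\theta')=\Phi(s(\theta'))$ for all $\theta'$ near $\theta$.

The second notion is deliberately generous. The function may depend on the state spaces and on the base point. It may involve subtraction, logarithms, roots or implicit equations, provided it has no singularity at a positive model.

### 2.2 Normalized programs

We use the metalanguage of [1]. A *program* is built from variables, constants, calls to the sources, equality tests `observe`, and nested `do` blocks. Source $i$ is called as a kernel from $B_i$ to $A_i$.

To evaluate a block, multiply the kernels of its lines, sum out the variables that are not returned, and normalize for each value of its inputs. Zero normalizes to zero. By the renormalization lemma of [1], normalizing after each line gives the same result. An inner block, however, is normalized before it enters the product.

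A *derivation* is a finite sequence of applications of Pearl's three rules [2], marginalization, conditioning and the chain rule that expresses the query in terms of the sources. We need only the following two rules, which hold for arbitrary disjoint sets.

- **Rule 2.** $P(y\mid\mathrm{do}(x),z,w)=P(y\mid\mathrm{do}(x,z),w)$ if $X\cup W$ d-separates $Y$ from $Z$ once the edges into $X$ and out of $Z$ are deleted.
- **Rule 3, unconditional case.** $P(y\mid\mathrm{do}(x,z))=P(y\mid\mathrm{do}(x))$ if no node of $Z$ is an ancestor of $Y$ once the edges into $X$ are deleted.

We check d-separation in the moral graph [17]. Restrict to the ancestors of the three sets, join all members of each *family* $\{v\}\cup\mathrm{pa}(v)$, and delete the conditioning set. D-separation holds exactly when no path remains.

**Lemma 2.3** (Programs are smooth). *A query that has a program or a derivation is smoothly identifiable.*

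*Proof.* Both are evaluated by sums, products and quotients of source entries. By induction, each intermediate value is either identically zero or a quotient of nonzero polynomials with nonnegative coefficients. Such functions are smooth where all source entries are positive. ∎

### 2.3 Districts

**Definition 2.4** (District). Fix an experiment $(A,B)$ with active set $N$. A *link* is an edge whose tail is hidden. A set $F\subseteq N$ is *closed* if it contains all hidden parents of its members. Its *districts* are its connected components under links with both ends in $F$, ignoring direction. For closed $F$, put

$$Q[F]=\sum_{x_{F\setminus A}}\ \prod_{v\in F}\theta_v=P\big(x_{F\cap A}\mid \mathrm{do}(x_{(A\cup B)\setminus F})\big).$$

The set $N$ is closed, and $Q[N]$ is the distribution of the experiment. Districts of closed sets are closed. We write $Q[F](x_v\mid x_{<v})$ for the conditional of $v$ given the earlier nodes of $F\cap A$.

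**Lemma 2.5** (District lemma, c.f. [3, 5]). *Let $F$ be closed. The following identities are derivable in the do-calculus.*

1. *If $F'\subseteq F$ contains every parent in $F$ of its members, then $F'$ is closed and $Q[F']$ is the marginal of $Q[F]$ on $F'\cap A$.*
2. *If $F'$ is a district of $F$ and $v\in F'\cap A$, then $Q[F](x_v\mid x_{<v})=Q[F'](x_v\mid x_{<v})$. This conditional depends only on $v$ and earlier nodes. Consequently,*

$$Q[F']=\prod_{v\in F'\cap A}Q[F](x_v\mid x_{<v}),\qquad Q[F]=\prod_{F'}Q[F'].$$

The proof is in the Appendix.

**Remark 2.6** (Districts as brackets). Both operations turn a program for $Q[F]$ into a program for $Q[F']$. The first discards outputs. The second samples the nodes of $F'\cap A$ in order, with an inner block for each node $v$. This block calls $Q[F]$, observes that the earlier outputs equal their current values, and returns $v$.

## 3 Tiles

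We now describe the parts of a query that a source can supply (Definitions 3.1 and 3.2). We then assemble these parts into a program (Proposition 3.6).

### 3.1 Pieces, hedges, and tiles

Let $N_i$ and $Q_i$ refer to source $i$. Let $N_*$ be the active set of the *query experiment* $(Y\cup Z,X)$, and call its districts *query districts*. A query district is *relevant* if it contains a node of $Y$ or a child of a node of $Y$.

We will repeatedly use one observation. A node of $N_*$ that is hidden in the query has a child in $N_*$, and all such children lie in its own query district.

**Definition 3.1** (Piece). A *piece* of source $i$ is a nonempty set $M\subseteq N_*\setminus B_i$ such that:

- **(P1)** $M$ is connected by links of source $i$ with both ends in $M$;
- **(P2)** every parent of a member of $M$ that is hidden in source $i$ belongs to $M$;
- **(P3)** every member of $M$ that is hidden in source $i$ is hidden in the query, and all its children in $N_*$ belong to $M$.

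By (P3), each member of $M$ has a directed path within $M$ to $A_i$. Hence $M\subseteq N_i$, and $M$ is closed by (P2). The links inside $M$ are also links of the query, so $M$ lies in one query district.

**Definition 3.2** (Tile). A *hedge* for a piece $M$ of source $i$ is a closed set $F$ with $M\subsetneq F\subseteq N_i$ such that:

- $F$ is connected by links of source $i$;
- every node of $F\setminus M$ has a child in $F$.

A *tile* is a piece that has no hedge, labelled by its source. A *tiling* is a partition of every relevant query district into tiles.

**Lemma 3.3** (Finding tiles). *Distinct pieces of one source are disjoint. All tiles can be listed in polynomial time. For each tile $M$ of source $i$, the kernel $Q_i[M]$ has a program and a derivation from that source.*

*Proof.* By (P2) and (P3), a link of source $i$ within $N_*\setminus B_i$ that has one end in a piece has both ends in it. With (P1), this shows that pieces are connected components of $N_*\setminus B_i$ under these links. So they are disjoint, and we can list them by testing each component.

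Given a piece $M$, start from $F=N_i$. Alternately replace $F$ by *(i)* the ancestors of $M$ in the subgraph induced on $F$, and *(ii)* the district of $F$ that contains $M$. Stop when neither step changes $F$.

Every hedge stays inside $F$. It survives *(i)* because, by acyclicity, each of its nodes has a directed path to $M$ within it. It survives *(ii)* because it is connected by links. Conversely, the final $F$ is either $M$ or a hedge.

Thus $M$ is a tile exactly when the process ends at $M$. In that case, Lemma 2.5 and Remark 2.6 give the derivation and the program. ∎

### 3.2 Example—Doors and registries

**Example 3.4** (Front door). Take $X\to U\to Y$ with a latent parent $L$ of $X$ and $Y$. Let the source be $P(X,U,Y)$ and the query $P(y\mid\mathrm{do}(x))$. The query district $\{L,U,Y\}$ is tiled by $\{U\}$ and $\{L,Y\}$. If we add the edge $X\to Y$, then $\{L,X,Y\}$ becomes a hedge for $\{L,Y\}$, and no tiling exists.

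**Example 3.5** (Registries). In Section 1.1, the query district $\{U,V,Y\}$ is tiled by $\{U,V\}$ and $\{Y\}$. In Section 1.2, the tiles are $\{U,V\}$, $\{V\}$ and $\{V,Y\}$. They cover the district, but no selection of them partitions it.

### 3.3 From tilings to programs

**Proposition 3.6** (Tilings give programs, c.f. [9]). *A query with a tiling has a derivation and a program.*

*Proof.* Let $R$ be the union of the relevant districts, so that $Y\subseteq R$. Put $Z'=Z\cap R$ and $Z''=Z\setminus R$. We *(i)* remove the irrelevant districts, *(ii)* factor what remains into tiles, and *(iii)* sample.

*(i)* We claim that Rule 2 gives

$$P(y\mid\mathrm{do}(x),z)=P(y\mid\mathrm{do}(x,z''),z').$$

Delete the edges into $X$ and out of $Z''$, and moralize. The ancestors involved lie in $N_*\cup X$. After $X\cup Z'$ is deleted, the family of $v\in N_*$ contains at most $v$, its hidden parents, and its parents in $Y$. Hidden parents share the district of $v$. Parents in $Y$ occur only when that district is relevant. So every family lies inside $R$ or outside $R$, and no path joins $Y$ to $Z''$.

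*(ii)* Let $W$ consist of the nodes of $R$ that are recorded by the source of their own tile. By (P3), $W$ contains $Y\cup Z'$.

Consider the experiment $(W,X\cup Z'')$. Every node of $R$ has a directed path within $R$ to $Y\cup Z'$, and every parent of $R$ outside $R$ lies in $X\cup Z''$. So its active set is $R$. Its districts are the tiles: they are connected by (P1), and no link leaves one for another by (P3). Lemma 2.5 gives

$$P(x_W\mid\mathrm{do}(x,z''))=\prod_M Q[M].$$

If $M$ comes from source $i$, then $M\cap W=M\cap A_i$. Rule 3 identifies both $Q[M]$ and $Q_i[M]$ with $P(x_{M\cap W}\mid\mathrm{do}(x_{\mathrm{pa}(M)\setminus M}))$. Lemma 3.3 derives this kernel from the source. Marginalizing and conditioning on $z'$ completes the derivation.

*(iii)* Sample $W$ in topological order. For $v$ in a tile $M$ of source $i$, use an inner block that computes $Q_i[M](x_v\mid x_{<v})$. This depends only on earlier parents and members of $M$, whose values are available. Any other input of the block receives an arbitrary constant. Finally, observe $z'$ and return $y$. ∎

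## 4 Monomial Models

This section proves the converse. We first make a piece with a hedge invisible to its source while keeping it visible to the query (Lemma 4.1). We do this for all such pieces at once, and attach a weight to each mechanism (Proposition 4.2). Completeness follows (Theorem 4.3).

A *sign* is a coordinate with values $\pm1$, and a *bit* is a coordinate with values $0,1$. A coordinate is *stored* at a node if it is part of that node's state. The node and its children can then read it. For quantities $f_v$ indexed by nodes, we abbreviate $\prod_{v\in S}f_v$ as $f_S$, and we write $\varepsilon^S=\prod_{v\in S}\varepsilon_v$.

### 4.1 Silencing a hedge

**Lemma 4.1** (Silencing). *Let $M$ be a piece of source $i$ that has a hedge. There are a model $\eta$ and real functions $t_v(x_v,x_{\mathrm{pa}(v)})$, for $v\in M$, such that*

$$\sum_{x_{N_i\setminus A_i}} t_M\,\eta_{N_i\setminus M}=0\qquad\text{and}\qquad \sum_{x_{N_*\setminus(Y\cup Z)}} t_M\,\eta_{N_*\setminus M}>0$$

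*for all values of the remaining variables.*

*Proof.* Let $F$ be a hedge and put $D=F\setminus M$. In this proof, "link" means a link of source $i$.

*States.* For each edge with both ends in $F$ and at least one end in $D$, store a sign at its tail. For each link inside $M$, store a bit at its tail. There are no other coordinates.

For $v\in F$, let $\psi_v$ be the product of the signs on the edges incident to $v$. Each sign occurs at exactly two nodes, so $\psi_M=\psi_D$.

*Tables.* For $d\in D$, let $\eta_d$ be $1+\frac12\psi_d$ times the uniform table. Since $d$ has a child in $F$, it stores a sign occurring in $\psi_d$. Hence $\eta_d$ is normalized. All other tables are uniform.

*Functions.* Choose $v_0\in M$. Put $c_{v_0}=-2^{|D|}$, and $c_v=1$ for the other $v\in M$. Define

$$t_v=\sum_{b\in\{0,1\}}\big[\text{all bits on links incident to }v\text{ equal }b\big]\,(c_v\psi_v)^b .$$

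The bits are stored at nodes hidden in source $i$, which by (P3) are also hidden in the query. So both sums in the statement range over the bits, and only $t_M$ reads them. Since $M$ is connected by links, summing over the bits forces a common value of $b$ and gives

$$\sum_{\text{bits}}t_M=1-2^{|D|}\psi_D .$$

*The source.* Let $\mathbb E$ average over the signs on links. Up to a positive constant, the first sum is

$$\mathbb E\Big[(1-2^{|D|}\psi_D)\prod_{d\in D}(1+\tfrac12\psi_d)\Big]=\sum_{S\subseteq D}2^{-|S|}\Big(\mathbb E\psi_S-2^{|D|}\,\mathbb E\psi_{D\setminus S}\Big).$$

Let $S\subseteq D$ be nonempty. Since $F$ is connected by links and $S\neq F$, some link within $F$ has exactly one end in $S$. Its sign occurs once in $\psi_S$, so $\mathbb E\psi_S=0$. The display therefore equals $1-2^{-|D|}2^{|D|}=0$.

*The query.* Some link joins $M$ and $D$. By (P2), its tail is in $M$. By (P3), its tail is hidden in the query and its head is outside $N_*$. Its sign thus occurs once in $\psi_D$ and nowhere in $\eta_{N_*\setminus M}$. Summing over that sign removes the term containing $\psi_D$. What remains is a sum of positive terms. ∎

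### 4.2 One weight per mechanism

**Proposition 4.2** (Monomial models). *Let $K$ be a relevant query district. There are state spaces and models $\theta^\varepsilon$, depending affinely on $\varepsilon$ near $0\in\mathbb R^K$, with two properties.*

1. *Every entry of $s(\theta^\varepsilon)$ is a linear combination of monomials $\varepsilon^S$, where $S\subseteq K$ is a disjoint union of tiles, possibly empty.*
2. *Some entry of $q(\theta^\varepsilon)$ equals $a+b\,\varepsilon^K$ for constants $a$ and $b\ne0$.*

*Proof.* We *(i)* silence all hedges, *(ii)* add the weights, *(iii)* expand the sources, and *(iv)* expand the query.

*(i)* Let $j$ range over the pairs $(i,M)$ where $M\subseteq K$ is a piece of source $i$ with a hedge. Take $\eta^j$ and $t^j$ from Lemma 4.1, and set $t^j_v=\eta^j_v$ for $v\notin M$. Give different $j$ separate coordinates, and put

$$\eta_v=\prod_j\eta^j_v,\qquad t_v=\prod_j t^j_v .$$

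If there is no such $j$, both products equal $1$.

For an experiment $(A,B)$ with active set $N$, and for $S\subseteq K\cap N$, define

$$T(S)=\sum_{x_{N\setminus A}}t_S\,\eta_{N\setminus S}.$$

This sum factors over $j$. By Lemma 4.1, $T(S)=0$ in source $i$ whenever $S$ contains a piece of that source with a hedge. In the query experiment, $T(K)>0$ and $T(\varnothing)>0$.

*(ii)* Add fresh signs:

- a sign $\sigma_{uv}$, stored at $u$, for every edge $u\to v$ with $v\in K$;
- a sign $\sigma_v$, stored at $v$, for every $v\in K\cap(Y\cup Z)$.

For $v\in K$, let $\chi_v$ be the product of the fresh signs on the edges incident to $v$, times $\sigma_v$ if it exists. Let $n_v$ count the fresh signs stored at $v$. Define

$$\theta^\varepsilon_v=\begin{cases}2^{-n_v}(\eta_v+\varepsilon_v\chi_v t_v)&v\in K,\\ 2^{-n_v}\eta_v&v\notin K.\end{cases}$$

Every $v\in K$ either lies in $Y\cup Z$ or has a child in $K$. So $v$ stores a sign occurring in $\chi_v$, and $\theta_v^\varepsilon$ is normalized. It is positive for small $\varepsilon$.

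Expanding the product of the tables gives, in any experiment,

$$P(x_A\mid\mathrm{do}(x_B))=c\sum_{S\subseteq K\cap N}\varepsilon^S\;\mathbb E[\chi_S]\;T(S).\tag{1}$$

Here $c>0$ is a constant, and $\mathbb E$ averages over the fresh signs stored in $N\setminus A$. The average vanishes unless each of those signs occurs an even number of times in $\chi_S$.

*(iii)* Suppose the term of $S$ is nonzero in source $i$. Let $M$ be a connected component of $S$ under the links of source $i$. Then $M\subseteq N_*\setminus B_i$, and (P1) holds.

Let $u$ be a hidden parent of $v\in M$. The sign $\sigma_{uv}$ occurs in $\chi_v$, and its only other possible occurrence is in $\chi_u$. So $u\in S$, and hence $u\in M$. This is (P2).

Let $v\in M$ be hidden in source $i$. If $v$ were in $Y\cup Z$, then $\sigma_v$ would occur exactly once. So $v$ is hidden in the query, and each child $w\in N_*$ lies in $K$. The sign $\sigma_{vw}$ then forces $w\in S$, and hence $w\in M$. This is (P3).

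Thus $M$ is a piece. It has no hedge, because $T(S)\ne0$. So $S$ is a disjoint union of tiles, which proves the first property.

*(iv)* In the query experiment, a nonzero term of (1) contains both ends or neither end of each link inside $K$. Since $K$ is a district, only $S=\varnothing$ and $S=K$ can contribute.

In $\chi_K$, the signs on edges inside $K$ cancel. What remains is the product of the $\sigma_v$ and of the signs on edges entering $K$ from outside. All of these are stored in $X\cup Y\cup Z$. Therefore

$$P(y,z\mid\mathrm{do}(x))=c\,\big(T(\varnothing)+\varepsilon^K\chi_K\,T(K)\big).$$

It remains to normalize, once. Since $K$ is relevant, one of the remaining signs is stored in $Y$. The function $T$ does not read the fresh signs, so the second term vanishes when summed over $y$. Hence $P(z\mid\mathrm{do}(x))$ does not depend on $\varepsilon$. Dividing by it proves the second property. ∎

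### 4.3 Completeness for formulas

**Theorem 4.3** (Completeness for formulas). *For every instance, the following are equivalent.*

1. *The query is smoothly identifiable.*
2. *A normalized program over the sources computes the query.*
3. *The do-calculus derives the query from the sources.*
4. *The query has a tiling.*

*Proof.* Proposition 3.6 shows that (4) implies (2) and (3). Lemma 2.3 shows that each of these implies (1).

Assume (1), and let $K$ be a relevant district. Take the models of Proposition 4.2. Near $\varepsilon=0$, there is a smooth real function $\Phi$ with

$$a+b\,\varepsilon^K=\Phi(s(\theta^\varepsilon)).$$

Let $\Pi$ be the Taylor polynomial of $\Phi$ of order $|K|$ at $s(\theta^0)$, written in terms of the increment. Since $s(\theta^\varepsilon)-s(\theta^0)=O(\|\varepsilon\|)$, we obtain

$$a+b\,\varepsilon^K=\Pi\big(s(\theta^\varepsilon)-s(\theta^0)\big)+o(\|\varepsilon\|^{|K|}).$$

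The two polynomials in $\varepsilon$ must agree up to degree $|K|$. As $b\neq0$, the monomial $\varepsilon^K$ occurs on the right.

Every monomial on the right is a product of monomials $\varepsilon^M$ with $M$ a tile. Since $\varepsilon^K$ is square-free, the tiles in such a product partition $K$. This holds for every relevant $K$, which proves (4). ∎

**Remark 4.4.** The proof uses only a Taylor expansion of order $|K|$ at one positive model. It also shows that local formulas, chosen separately for each state space, can always be replaced by one global formula without subtraction.

## 5 Counting Sources

Monomial models also obstruct identifiability when no regularity is assumed (Lemma 5.1). For two sources this obstruction is exact (Theorem 5.2). For three, incompleteness and computational hardness both appear (Proposition 5.3 and Theorem 5.4).

### 5.1 Application—Two sources

Write $\mathbf 1_S\in\mathbb R^K$ for the indicator vector of $S\subseteq K$.

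**Lemma 5.1** (Linear obstruction). *If the query is identifiable and $K$ is a relevant district, then $\mathbf 1_K$ is a real linear combination of the indicators of the tiles in $K$.*

*Proof.* Otherwise, some $w\in\mathbb R^K$ satisfies $\sum_{v\in M}w_v=0$ for every tile $M\subseteq K$, while $\sum_{v\in K}w_v\ne0$.

For small $\delta>0$, compare the monomial models at $\varepsilon_v=\delta$ and at $\varepsilon_v=\delta e^{w_v}$. They agree on $\varepsilon^M$ for every tile, so they have the same sources. They disagree on $\varepsilon^K$, so they have different queries. ∎

**Theorem 5.2** (Completeness for two sources). *With at most two sources, a query is identifiable if and only if the do-calculus derives it.*

*Proof.* The do-calculus is sound. Conversely, suppose that the query is identifiable, and let $K$ be a relevant district. By Lemma 5.1, we can write $\mathbf 1_K=\sum_M c_M\mathbf 1_M$, where $M$ ranges over the labelled tiles in $K$.

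By Lemma 3.3, a node of $K$ lies in at most one tile of each source. Its equation therefore reads either $c_M=1$, or $c_M+c_{M'}=1$ with $M$ from the first source and $M'$ from the second.

Keep the tiles of the first source with $c_M\ge\frac12$, and the tiles of the second with $c_{M'}>\frac12$. Each node lies in exactly one kept tile. This gives a tiling, and Proposition 3.6 applies. ∎

Lemma 5.1 also recovers the completeness results of [6, 7, 8]. If all sources hide the same nodes, any two pieces are equal or disjoint as sets. A cover by tiles then contains a tiling.

### 5.2 Counterexample—Three sources

**Proposition 5.3** (Two is sharp). *Theorem 5.2 fails for three observational sources on a chain of four nodes.*

*Proof.* The query of Section 1.2 is identifiable, as shown there. By Example 3.5 it has no tiling, so by Theorem 4.3 it has no derivation. ∎

### 5.3 Application—The cost of finding a formula

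**Theorem 5.4** (Complexity). *The conditions of Theorem 4.3 can be decided in polynomial time for at most two sources. Deciding them is NP-complete in general, and already for three observational sources on a graph without latent nodes.*

*Proof.* Lemma 3.3 lists the tiles in polynomial time, so a tiling is a certificate for membership in NP.

For two sources, solve the linear systems of Lemma 5.1. A tiling gives a solution, and the rounding in Theorem 5.2 turns a solution into a tiling.

For hardness, we reduce from positive one-in-three satisfiability [16, Problem LO4]. An instance is a list of triples of Boolean variables, and exactly one variable in each triple must be true. We *(i)* colour the variables, and *(ii)* build a graph.

*(i)* Replace each variable $x$ by copies $x^1,x^2,x^3$ of colours $1,2,3$. Replace each triple $(x,y,z)$ by the constraint $\{x^1,y^2,z^3\}$. For each $x$, add a variable $p_x$ of colour $3$, a variable $p'_x$ of colour $1$, and the constraints

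$$\{x^1,p_x\},\quad\{p_x,x^2\},\quad\{x^2,p'_x\},\quad\{p'_x,x^3\}.$$

Requiring exactly one true variable in every constraint forces the three copies to agree. So the new instance is equivalent to the old one. Each constraint has at most one variable of each colour, and each variable occurs in some constraint.

*(ii)* Create a root for each variable and a sink for each constraint. Add an edge from each variable to every constraint containing it. The query is the joint distribution of the sinks, so all nodes are active and all query districts are relevant.

For $k=1,2,3$, source $k$ records the roots whose colour is not $k$ and the sinks that have a parent of colour $k$. Its links are the edges leaving the roots of colour $k$. Its pieces are therefore:

- the *stars* $\{u\}\cup\mathrm{ch}(u)$, for roots $u$ of colour $k$;
- the singletons $\{u\}$, for the other roots.

An unrecorded sink belongs to no piece of this source, by (P3). No link joins any of these pieces to another node, so none has a hedge.

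A tiling must choose stars that contain each sink exactly once. Conversely, any such choice extends to a tiling by covering the unused roots with singletons. Hence a tiling exists exactly when the instance is satisfiable. ∎

## 6 Conclusions

Identifiability and the existence of a formula are different properties once datasets record different variables. We have shown that the do-calculus captures the second exactly. No additional rule whose output is a smooth function of the sources can identify a new query. The two properties coincide for two sources and separate at three, which is also where the search for a formula becomes NP-complete.

The separation resembles the non-associativity studied in [1]. A formula fixes one parenthesization of the mechanisms, whereas an identifiability argument may pass through several overlapping ones. Monomial models turn this distinction into a proof, because a square-free monomial factors only along a partition.

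Our results concern sources that are marginals of experiments. Sources given as conditional distributions arrive with an inner normalization already applied, and they need a separate analysis.

## Appendix: Proof of the district lemma

Put $O=A\cup B$.

*Part 1.* Every hidden parent of a member of $F'$ lies in $F$, and hence in $F'$. So $F'$ is closed.

The marginal of $Q[F]$ on $F'\cap A$ is $P(x_{F'\cap A}\mid\mathrm{do}(x_{O\setminus F}))$. After the edges into $O\setminus F$ are deleted, all ancestors of $F'$ lie in $F'\cup(O\setminus F)$. Rule 3 therefore adds interventions on $(F\setminus F')\cap A$, which gives $Q[F']$.

*Part 2.* By Part 1, we may remove all nodes later than $v$ from both $F$ and $F'$ without changing either conditional. The resulting kernels involve only $v$ and earlier nodes, which proves the claim about dependence. The set $F'$ may now be a union of districts, but it is still true that no link joins $F'$ to $F\setminus F'$.

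Put $C=(F\setminus F')\cap A$. We apply Rule 2 to exchange the observation of $C$ for an intervention. Delete the edges into $O\setminus F$ and out of $C$, and moralize. The ancestors involved lie in $F\cup O$. Then delete the conditioning set, which consists of $O\setminus F$ and $(F'\cap A)\setminus\{v\}$.

The node $v$ has no children in $F$, since it is last. So what remains of the family of $u\in F$ is contained in $u$ together with its hidden parents. It lies inside $F'$ or inside $F\setminus F'$. No path joins $v$ to $C$, and Rule 2 gives

$$Q[F](x_v\mid x_{<v})=Q[F'](x_v\mid x_{<v}).$$

Both product formulas follow from the chain rule. ∎
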